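\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\def\C{\mathbb C}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\E{\mathcal E}
\def\LL{\mathcal L}
\def\pa{\partial}
\def\eps{\epsilon}
\newcommand{\ov}{\overline}
\renewcommand{\Re}{\mathfrak{Re}}

\begin{document}

\title[Stationary waves in the lowest Landau level]{On the Decay and the Zeros of Stationary Waves for the Cubic Lowest Landau Level Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every stationary wave of finite mass of the cubic lowest Landau level equation is a Gaussian times an entire function of exponential type. This is the optimal bound suggested by G\'erard, Germain and Thomann. We then show that the number of zeros in a disc of radius $R$ is either bounded or comparable to $R$, and that its ratio to $R$ need not converge. Finally, for the energy minimizers of a fast rotating condensate, we show that the type is asymptotic to the Thomas--Fermi radius, and we count the zeros uniformly in the rotation parameter.
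\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{The equation and its stationary waves}
Let $L$ be the Lebesgue measure on $\C$. The Bargmann--Fock space $\E$ consists of the functions
$$u(z)=f(z)e^{-\frac{|z|^2}{2}},\qquad f \text{ entire},$$
which belong to $L^2(\C)$. We write $\widetilde\E$ for the larger space in which $u$ is only required to grow at most polynomially. The letters $u$ and $f$ are always related in this way. The orthogonal projector onto $\E$ is
$$[\Pi v](z)=\frac1\pi\int_\C e^{z\ov w-\frac{|z|^2}2-\frac{|w|^2}2}v(w)\,dL(w).$$
The cubic lowest Landau level equation $i\pa_tu=\Pi(|u|^2u)$ models Bose--Einstein condensates in fast rotation. Its stationary waves $e^{-i\lambda t}u(e^{-i\mu t}z)$, with $\lambda,\mu\in\R$, correspond to the solutions of
\begin{equation}\label{stat}
\lambda u+\mu\Lambda u=\Pi(|u|^2u),\qquad \Lambda=z\pa_z-\ov z\pa_{\ov z}.
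\end{equation}
The zeros of $u$ are the vortices of the condensate. We denote by $N(R)$ their number in $\{|z|<R\}$, counted with multiplicity, and by
$$\tau(u)=\limsup_{r\to\infty}\frac1r\log\max_{|z|\le r}|f(z)|$$
the exponential type of $f$.

\subsection{Earlier work}
G\'erard, Germain and Thomann \cite[Theorem 1.3]{GGT} proved that every nonzero solution $u\in\E$ of \eqref{stat} satisfies
\begin{equation}\label{old}
|u(z)|\le C_\eta e^{|z|^\eta-\frac12|z|^2},\quad N(R)=o(R^\eta),\qquad\text{for } \eta>\Big(\frac12+\frac{\log2}{2\log3}\Big)^{-1}=1.226\dots
\end{equation}
On the basis of their examples, they suggested that $|z|^\eta$ could be replaced by a multiple of $|z|$ \cite[Remark 5.4]{GGT}. They also listed the waves with finitely many zeros. To our knowledge, \eqref{old} has not been improved since, and no general lower bound on the growth of $N(R)$ was known when there are infinitely many zeros.

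For energy minimizers in fast rotation, Aftalion, Blanc and Nier \cite{ABN,ABN2} showed that there are infinitely many zeros. The range of parameters was enlarged in \cite{GGT} and by Schwinte \cite{S}. From the study of trial functions, it is predicted in \cite{ABN2} that the density of the ``invisible'' vortices, those outside the bulk, decays like $1/|z|$. More recent works concern the bulk: see \cite{NR,DS} for the limiting density and energy, and \cite{GST} for the stability of vortex lattices.

\subsection{Comparison with the Poincar\'e equation}
The number $3$ in \eqref{old} comes from an iteration in which a constant is cubed at each step. Our starting point is a formula of \cite{ABN,ABN2}, which turns \eqref{stat} into
$$\lambda f+\mu zf'=\tfrac12f^*(\pa_z)\big[f(z/2)^2\big],\qquad f^*(z)=\ov{f(\ov z)}.$$
We treat $f^*(\pa_z)$ as a fixed linear operator of short range. The equation is then quadratic, and it resembles the Poincar\'e equation $f(2z)=Q(f(z))$ with $\deg Q=2$. By a theorem of Valiron, the Poincar\'e functions of this kind have order one and their growth has log-periodic fluctuations; see \cite{DGV}. We shall find both features in \eqref{stat}. The main difference is that $f^*(\pa_z)$ can have a large kernel, so that lower bounds require us to exclude cancellations.

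\subsection{Main results}

\subsubsection{Decay of stationary waves}
Our first result is the bound suggested in \cite{GGT}.

\begin{thm}\label{thmdecay}
Let $u\in\E\setminus\{0\}$ solve \eqref{stat}. There exist $C,r>0$ such that
$$\forall z\in\C,\qquad |u(z)|\le Ce^{r|z|-\frac12|z|^2}.$$
The same holds for every solution $u\in\widetilde\E\setminus\{0\}$ such that
\begin{equation}\label{hyp}
\limsup_{|z|\to\infty}\frac{|u(z)|^2}{\lambda+\mu|z|^2}<1.
\end{equation}
\end{thm}

We shall see that $(\lambda,\mu)\ne(0,0)$ for any nonzero solution. Hence \eqref{hyp} holds whenever $u$ tends to $0$ at infinity, and it is no restriction if $\mu<0$. The constant $1$ cannot be replaced by a number larger than $\sqrt2$, because of the solution $f=e^{z^2/2}$, $\lambda=1/\sqrt2$, $\mu=0$. The conclusion is optimal, since $f=\sinh(\alpha z)$ gives a stationary wave for every $\alpha\ne0$. Both examples are from \cite{GGT}.

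\subsubsection{Number of zeros}
The growth of $N(R)$ obeys a dichotomy.

\begin{thm}\label{thmzeros}
Let $u\in\E\setminus\{0\}$ solve \eqref{stat}. Either $u$ has finitely many zeros, or
$$0<\liminf_{R\to\infty}\frac{N(R)}R\le\limsup_{R\to\infty}\frac{N(R)}R<\infty.$$
\end{thm}

For the explicit waves of finite mass in \cite{GGT}, the ratio $N(R)/R$ has a limit. This is false in general. What survives, at least if $\mu=0$ or $u(0)\neq0$, is a discrete self-similarity.

\begin{thm}\label{thmosc}
$(i)$ Let $u\in\E\setminus\{0\}$ solve \eqref{stat}, with $\mu=0$ or $u(0)\ne0$. Then $2^{-n}\log|f(2^nz)|$ converges in $L^1_{loc}(\C)$ to a subharmonic function $U$ such that $U(2z)=2U(z)$. Moreover
\begin{equation}\label{two}
\limsup_{R\to\infty}\frac{N(R)}R\le2\liminf_{R\to\infty}\frac{N(R)}R.
\end{equation}

$(ii)$ The constant $2$ is optimal: there are stationary waves $u_k\in\E$, with $u_k(0)\ne0$, whose counting functions satisfy
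$$\lim_{k\to\infty}\liminf_{R\to\infty}\frac{N_k(R)}R=\frac14,\qquad \lim_{k\to\infty}\limsup_{R\to\infty}\frac{N_k(R)}R=\frac12.$$
\end{thm}

\subsubsection{Decay and zeros of the minimizers}
For $\gamma>0$, consider the energy
$$G_\gamma(u)=2\pi\int_\C|u|^4dL+\gamma P(u),\qquad P(u)=\int_\C(|z|^2-1)|u|^2dL,$$
on the set $\{u\in\E:\ \|u\|_{L^2}=1,\ zu\in L^2\}$, with the topology of the norm $\|\langle z\rangle u\|_{L^2}$. Up to scaling, this is the problem studied in \cite{ABN,GGT,S}, and fast rotation means $\gamma\to0$. A local minimizer solves \eqref{stat} with $\mu=-\gamma/4\pi$ and $\lambda>0$. We set
$$\rho=\sqrt{\lambda/|\mu|}.$$
This is the Thomas--Fermi radius, at which the trapping potential reaches the chemical potential. It satisfies $\rho^2\ge\sqrt{2/\gamma}-1$, see Section \ref{secmin}.

\begin{thm}\label{thmmin}
There are absolute constants $\gamma_0,c,C>0$ such that, for $0<\gamma<\gamma_0$, every local or global minimizer $u$ of $G_\gamma$ has the following properties, where $\rho_*=\rho+C\sqrt{\rho\log\rho}$.
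\begin{itemize}
\item[(i)] $|u(z)|\le\sqrt\gamma\,e^{-\frac12(|z|-\rho_*)^2}$ for $|z|\ge\rho_*$.
\item[(ii)] $\rho-C(\log\rho)^{3/2}\le\tau(u)\le\rho_*$.
\item[(iii)] $c\rho R\le N(R)\le C\rho R$ for all $R\ge\rho$.
\end{itemize}
\end{thm}

Assertion $(ii)$ identifies asymptotically the best constant $r$ in Theorem \ref{thmdecay}. Assertion $(iii)$ proves the $1/|z|$ law of \cite{ABN2}, in integrated form and up to absolute constants.

Two questions remain open. We do not know whether Theorem \ref{thmosc} $(i)$ holds when $\mu\ne0$ and $u(0)=0$; the other results have no such restriction. Nor do we know whether $c$ and $C$ in Theorem \ref{thmmin} $(iii)$ can be taken close to $1$ as $\gamma\to0$.

\subsection{Organization of the paper}
Section \ref{secprel} gathers formulas for the nonlinearity and some function theory. Theorem \ref{thmdecay} is proved in Section \ref{secdecay}, Theorems \ref{thmzeros} and \ref{thmosc} in Section \ref{seczeros}, and Theorem \ref{thmmin} in Section \ref{secmin}.

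\section{The equation in holomorphic coordinates}\label{secprel}

We write $D(a,r)$ for the closed disc, and $|F|_r=\max_{D(0,r)}|F|$ if $F$ is entire.

\subsection{The nonlinearity}
Define $Tf$ by $\Pi(|u|^2u)=e^{-|z|^2/2}\,Tf$. Then \eqref{stat} reads
$$\LL f=Tf,\qquad \LL=\lambda+\mu z\pa_z.$$
The magnetic translations
$$f_a(z)=f(z+a)e^{-\ov az-\frac{|a|^2}2},\qquad |f_a(z)|=|u(z+a)|e^{\frac{|z|^2}2},$$
commute with $T$. The mean value inequality for $f_a$ gives
\begin{equation}\label{mean}
|u(a)|\le C\|u\|_{L^2(D(a,1))}.
\end{equation}
In particular, the elements of $\E$ are bounded and tend to $0$ at infinity. The next lemma contains the formula of \cite{ABN,ABN2} and an integral version of it.

\begin{lem}
If $u\in\E$, then
\begin{equation}\label{intform}
Tf(z)=\frac1{2\pi}\int_\C f\Big(\frac{z+w}2\Big)^2\,\ov{f(w)}\,e^{-|w|^2}dL(w).
\end{equation}
If moreover $u\in L^1$, then
\begin{equation}\label{key}
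\big|\Pi(|u|^2u)(z)\big|\le\frac{\|u\|_{L^1}}{2\pi}\,\sup_{\xi\in\C}|u(\xi)|^2e^{-|z-\xi|^2}.
\end{equation}
If $f$ has finite exponential type, then
\begin{equation}\label{diffform}
Tf=\tfrac12f^*(\pa_z)g,\qquad g(z)=f(z/2)^2.
\end{equation}
\end{lem}

\begin{proof}
Fix $z$ and consider the two forms
$$\frac1\pi\int (f_1f_2\ov{f_3})(w)\,e^{z\ov w-2|w|^2}dL(w),\qquad \frac1{2\pi}\int(f_1f_2)\Big(\frac{z+w}2\Big)\ov{f_3(w)}\,e^{-|w|^2}dL(w).$$
The first one is $Tf(z)$ when all $f_j$ equal $f$. The modulus of the second integrand is
\begin{equation}\label{modulus}
e^{\frac{|z|^2}2}\,|u_1u_2|(\xi)\,|u_3(w)|\,e^{-|z-\xi|^2},\qquad \xi=\frac{z+w}2.
\end{equation}
By \eqref{mean}, both forms are continuous on $\E^3$. For $f_j=e^{\alpha_jz}$, both are equal to $\frac12e^{(\alpha_1+\alpha_2)(z+\ov{\alpha_3})/2}$. Exponentials span a dense subspace, so \eqref{intform} follows, and \eqref{modulus} gives \eqref{key}. To get \eqref{diffform}, expand $g(z+w)$ in powers of $w$ in \eqref{intform}, and use $\frac1\pi\int w^k\ov{f(w)}e^{-|w|^2}dL=\ov{f^{(k)}(0)}$.
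\end{proof}

\subsection{Differential operators of infinite order}
Hadamard's three circles theorem implies, for $H\not\equiv0$ entire and $0<\ell\le r/2$,
\begin{equation}\label{had}
\log\frac{|H|_{r+\ell}}{|H|_r}\le\frac{3\ell}r\log\frac{|H|_{3r/2}}{|H|_r}.
\end{equation}
If $h=\sum h_k\zeta^k$ has finite exponential type, Cauchy's inequalities give
\begin{equation}\label{local}
|h(\pa_z)H(z)-h(0)H(z)|\le\eps_h(\ell)\max_{D(z,\ell)}|H|,\qquad \eps_h(\ell)=\sum_{k\ge1}\frac{k!\,|h_k|}{\ell^k},
\end{equation}
and $\eps_h(\ell)\to0$ as $\ell\to\infty$. The following consequence is in the spirit of Wiman--Valiron theory.

\begin{lem}\label{nocancel}
Let $h$ have finite exponential type, with $h(0)\ne0$. There exist $\eta,r_0>0$ such that, for $H$ entire and $r\ge r_0$,
$$|H|_{3r/2}\le e^{\eta r}|H|_r\quad\Longrightarrow\quad|h(\pa_z)H|_r\ge\tfrac12|h(0)|\,|H|_r.$$
By translation, the same holds for discs with any center.
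\end{lem}

\begin{proof}
Choose $\ell$ with $e\,\eps_h(\ell)\le|h(0)|/2$, and set $r_0=2\ell$, $\eta=1/(3\ell)$. By \eqref{had}, $|H|_{r+\ell}\le e|H|_r$. Apply \eqref{local} at a point of $D(0,r)$ where $|H|$ is maximal.
\end{proof}

\subsection{Subharmonic limits and minimum modulus}\label{facts}
We use two classical results.

\emph{Compactness} \cite[Theorem 4.1.9]{H}. Let $(U_n)$ be subharmonic on $\C$ and locally uniformly bounded above. Unless $U_n\to-\infty$ locally uniformly, a subsequence converges in $L^1_{loc}$ to a subharmonic function $U$. Along it, $\max_DU_n\to\max_DU$ for every closed disc $D$, and the Riesz measures $\frac1{2\pi}\Delta U_n$ converge vaguely. Note that $U(z)=\lim_{r\to0}\max_{D(z,r)}U$, by upper semicontinuity. We apply this to rescalings of $\log|f|$, as in Azarin's theory of limit sets \cite{Az}.

\emph{Minimum modulus} \cite[Chapter I, Theorem 11]{L}. If $F$ is entire, $|F(0)|\ge1$ and $0<\eta\le\frac12$, then, with an absolute constant $C$,
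\begin{equation}\label{cartan}
\log|F(z)|\ge-C\log(1/\eta)\log|F|_{2er}
\end{equation}
in $D(0,r)$, outside a family of discs whose radii have sum at most $\eta r$.

\section{Stationary waves and their decay: the optimal bound}\label{secdecay}

\subsection{Exponential decay}
We begin with an estimate of Agmon type. Set
$$W=|u|^2-\lambda-\mu(|z|^2-1),\qquad \omega=|\lambda|+|\mu|\langle z\rangle^2.$$
Since $\Lambda u=\Pi((|z|^2-1)u)$ on $\widetilde\E$, equation \eqref{stat} means that $\Pi(Wu)=0$.

\begin{lem}\label{agmon}
Let $u\in\widetilde\E$ solve \eqref{stat}. Assume that, for some $\delta\in(0,1]$, $R_1\ge0$ and a fixed sign, $\pm W\ge\delta(|u|^2+\omega)$ for $|z|>R_1$. Then, with an absolute constant $c_0>0$,
$$\int_{|z|>R_1}e^{c_0\delta(|z|-R_1)}(|u|^2+\omega)|u|^2dL\le\frac3\delta\int_{|z|\le R_1}(|u|^2+\omega)|u|^2dL.$$
\end{lem}

\begin{proof}
Let $0<\eps\le1$, $n\geq 1$, and $\chi=\exp\big(\eps\min(|z|,2n-|z|)-\eps R_1\big)$. This weight decays exponentially, so all the integrals below converge absolutely. Set $v=\chi u-\Pi(\chi u)$. Since $\Pi u=u$ and the kernel of $\Pi$ has modulus $\frac1\pi e^{-|z-w|^2/2}$,
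$$|v|\le\eps\chi\,(J*|u|),\qquad J(z)=|z|e^{|z|-\frac{|z|^2}2}.$$
We have $\chi(z)\le e^{|z-w|}\chi(w)$ and $\omega(z)\le2\langle z-w\rangle^2\omega(w)$. Hence convolution with $J$ is bounded on $L^4(\chi\,dL)$ and on $L^2(\omega\chi\,dL)$, with absolute bounds. Using $\Pi(Wu)=0$, $|W|\le|u|^2+\omega$ and H\"older's inequality, we get
$$\Big|\int W\chi|u|^2dL\Big|=\Big|\int Wu\,\ov v\,dL\Big|\le C\eps\,(I_0+I_1),$$
where $I_0$ and $I_1$ are the integrals of $\chi(|u|^2+\omega)|u|^2$ over $|z|\le R_1$ and $|z|>R_1$. The left side is at least $\delta I_1-I_0$. Taking $\eps=c_0\delta$ with $Cc_0\le\frac12$ gives $I_1\le3I_0/\delta$. Finally, $\chi\le1$ for $|z|\le R_1$, and we let $n\to\infty$.
\end{proof}

If $\lambda=\mu=0$, the lemma applies with $R_1=0$ and shows that $u=0$.

\subsection{The quadratic iteration}
Let $n_0$ be a nonnegative integer closest to $-\lambda/\mu$ if $\mu\ne0$, and let $n_0=0$ otherwise.

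\begin{prop}\label{iter}
Let $u\in\E\cap L^1$ be a nonzero solution of \eqref{stat}. Let $\kappa\ge\|u\|_{L^1}/|\mu|$ if $\mu\ne0$, and $\kappa\ge\|u\|_{L^1}/|\lambda|$ if $\mu=0$. Let $B\ge1$ and $R_0\ge\sqrt{n_0}$ be such that
$$4\kappa\|u\|_{L^\infty}\le e^B,\qquad 2\kappa|u(z)|\le e^{-1}\quad\text{for }|z|>R_0.$$
Then $2\kappa|u(z)|\le e^{-\frac12(|z|-R_0-12B)^2}$ for $|z|\ge R_0+12B$.
\end{prop}

\begin{proof}
\underline{Step 1: inverting $\LL$.} Write $f=\sum a_nz^n$. If $\mu=0$, then $f=Tf/\lambda$. If $\mu\ne0$, then $\sum_{n\ne n_0}|\lambda+\mu n|^{-2}\le\pi^2/\mu^2$, so the Cauchy--Schwarz inequality and Parseval's formula give
$$|f|_r\le|a_{n_0}|r^{n_0}+\frac\pi{|\mu|}|Tf|_r.$$
By Cauchy's inequality at radius $\sqrt{n_0}$, and $x\le e^{x-1}$,
$$|a_{n_0}|r^{n_0}e^{-\frac{r^2}2}\le\|u\|_{L^\infty}e^{-\frac12(r-\sqrt{n_0})^2}.$$
Set $p(r)=\log\big(2\kappa\max_{|z|=r}|u|\big)$ and $d=d(r)=(r-R_0)_+$. Using \eqref{key} and $|d(r)-d(s)|\le|r-s|$, we obtain in both cases
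\begin{equation}\label{rec}
p(r)\le\max\Big\{B-\frac{d(r)^2}2,\ \sup_{s\ge0}\big[2p(s)-(d(r)-d(s))^2\big]\Big\}.
\end{equation}
We iterate this twice, with the help of the inequality
\begin{equation}\label{quad}
\frac{2y^2}\theta+(x-y)^2\ge\frac{x^2}{1+\theta/2},\qquad\theta>0.
\end{equation}

\medskip\noindent
\underline{Step 2: a first Gaussian bound.} We claim that
$$p\le\max\big\{-2^n,\ 2^nB-d^2/2\big\}\qquad\text{for all }n\ge0.$$
For $n=0$ this is the hypothesis. The induction step follows from \eqref{rec} and \eqref{quad} with $\theta=2$. If $d^2\ge4B$, we choose $n$ with $2^n\le d^2/(4B)<2^{n+1}$ and find $p\le-d^2/(8B)$. If $0<d^2<4B$, then $p\le-1$. In all cases,
$$p\le B-\frac{d^2}{8B}.$$

\medskip\noindent
\underline{Step 3: the sharp Gaussian bound.} Let $\theta_n=2+2^{3-n}B$, so that $\theta_{n+1}=1+\theta_n/2$. Starting from Step 2, the inequalities \eqref{rec} and \eqref{quad} give by induction $p\le2^nB-d^2/\theta_n$. Therefore
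$$p+\frac{d^2}2\le B\big(2^n+2^{1-n}d^2\big)\qquad\text{for all }n\ge0.$$
Choosing $1+d\le2^n<2(1+d)$ yields $p\le-\frac12d^2+4Bd+2B$. For $d\ge12B$, this is at most $-\frac12(d-12B)^2$.
\end{proof}

\subsection{Proof of Theorem \ref{thmdecay}}
Since the elements of $\E$ tend to $0$, we may assume \eqref{hyp}. For large $|z|$, the function $q=\lambda+\mu(|z|^2-1)$ has a constant sign, and $|q|/\omega\to1$. If this sign is negative, then $W=|u|^2+|q|$. If it is positive, then \eqref{hyp} gives $|u|^2\le(1-\delta')q$ for large $|z|$ and some $\delta'>0$, so that $-W\ge\delta'q$. In both cases Lemma \ref{agmon} applies, and $e^{\eps|z|}u\in L^2$ for some $\eps>0$. Thus $u\in\E\cap L^1$, and Proposition \ref{iter} applies with $B$ and $R_0$ large. \qed

\section{Stationary waves with an infinite number of zeros}\label{seczeros}

From now on, $f$ has finite type $\tau$, and \eqref{diffform} is available. As $R\to\infty$, the subharmonic functions $R^{-1}\log|f(Rz)|$ are at most $\tau|z|+o(1)$ on compact sets, and their maximum on any disc $D(0,\delta)$ is at least $-o(1)$. Hence they form a precompact family in $L^1_{loc}$, and every limit $U$ satisfies $U\le\tau|z|$ and $U(0)=0$.

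\subsection{Proof of Theorem \ref{thmzeros}}
The bound $N(R)=O(R)$ follows from Theorem \ref{thmdecay} and Jensen's formula. We assume that $N(R_j)/R_j\to0$ for some sequence $R_j\to\infty$, and we show that $f$ is a polynomial times an exponential.

\medskip\noindent
\underline{Step 1: removing an exponential.} Along a subsequence, $R_j^{-1}\log|f(R_jz)|$ converges to a function $U$ which is harmonic for $|z|<1$. Thus $U(z)=\Re(\alpha z)+O(|z|^2)$ for some $\alpha\in\C$. Set $F=fe^{-\alpha z}$. For small $\delta$, we have $\lim_jR_j^{-1}\log|F|_{\delta R_j}=O(\delta^2)$, and therefore
\begin{equation}\label{liminf}
\liminf_{r\to\infty}\frac{\log|F|_r}r=0.
\end{equation}

\medskip\noindent
\underline{Step 2: a reverse inequality.} Suppose that $F$ is not a polynomial. Write $\frac12f^*(\alpha+\zeta)=\zeta^mh(\zeta)$ with $h(0)\ne0$, and set $G(z)=F(z/2)^2$ and $H=G^{(m)}$. By \eqref{diffform},
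$$h(\pa_z)H=\lambda F+\mu z(F'+\alpha F).$$
The function $H$ is not a polynomial either. For large $r$ we thus have $|H|_r\ge1$, and Taylor's formula and Cauchy's inequalities give
$$|G|_r\le Cr^m|H|_r,\qquad |H|_{3r/2}\le|G|_{2r}=|F|_r^2.$$
If moreover $\log|F|_r\le\eta r/2$, then Lemma \ref{nocancel} applies, and
$$|F|_{r/2}^2=|G|_r\le Cr^m|h(\pa_z)H|_r\le Cr^{m+1}|F|_{r+1}.$$
Set $\Psi(s)=\log|F|_{s-1}$ and take $r=s-2$. We find $K$ and $s_0$ such that
\begin{equation}\label{back}
s\ge s_0,\quad\frac{\Psi(s)}s\le\frac\eta4\qquad\Longrightarrow\qquad\frac{\Psi(s/2)}{s/2}\le\frac{\Psi(s)}s+K\frac{\log s}s.
\end{equation}

\medskip\noindent
\underline{Step 3: iterating towards the origin.} Let $\eps(s)=K\sum_{i\ge0}\frac{\log(2^is)}{2^is}$, which is $O(\frac{\log s}s)$. Enlarge $s_0$ so that, on $[s_0,\infty)$, $\Psi\ge0$ and $\eps$ is decreasing and at most $\eta/8$. By \eqref{liminf}, there are $s_j\to\infty$ with $\Psi(s_j)/s_j\to0$.

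Fix $s\ge s_0$. For large $j$, we can apply \eqref{back} to $s_j,s_j/2,s_j/4,\dots$ until we reach a point $s'\in[s,2s)$, because the accumulated error never exceeds $\eta/8$. This gives
$$\frac{\Psi(s)}{2s}\le\frac{\Psi(s')}{s'}\le\frac{\Psi(s_j)}{s_j}+\eps(s).$$
Letting $j\to\infty$, we get $\Psi(s)=O(\log s)$. So $F$ is a polynomial, a contradiction. \qed

\subsection{Proof of $(i)$ in Theorem \ref{thmosc}}
Let $U_n(z)=2^{-n}\log|f(2^nz)|$. Fix $0<r<|z_0|$, and set
$$D=D(z_0,r),\quad D'=D(z_0,2r/3),\qquad x_n=\max_DU_n,\quad y_n=\max_{D'}U_n.$$
We shall prove that $(x_n)$ converges. All the limit points of $(U_n)$ then have the same maximum on each such disc, so they coincide. The relation $U(2z)=2U(z)$ follows from $U_n(2z)=2U_{n+1}(z)$.

Below, $n$ is large and $\eps_n=Cn2^{-n}$, where $C$ may depend on $f$ and $D$. Since $\sum\eps_n<\infty$, a bounded sequence which is monotone up to errors $O(\eps_n)$ converges.

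\medskip\noindent
\underline{Step 1: the case $\mu=0$.} By precompactness, the maxima of $U_n$ on any fixed disc form a bounded sequence. Hence, by \eqref{had}, adding a fixed amount to the radius of $2^nD$ or of $2^nD'$ multiplies the maximum of $|f|$ by a bounded factor. From \eqref{diffform}, \eqref{local} and Cauchy's inequality for $f'$, we deduce
\begin{equation}\label{updown}
\max_{2^{n+1}D}|\LL f|\le C\max_{2^nD}|f|^2,\qquad \max_{2^{n+1}D'}|\LL f|\le C2^n\max_{2^{n+1}D'}|f|.
\end{equation}
If $\mu=0$, the first inequality gives $x_{n+1}\le x_n+\eps_n$, and $(x_n)$ converges.

\medskip\noindent
\underline{Step 2: the case $\mu\ne0$, $f(0)\ne0$.} On $2^{n+1}D$, the modulus $|z|$ is comparable to $2^n$, and $(z^{\lambda/\mu}f)'=\mu^{-1}z^{\lambda/\mu-1}\LL f$. Integrating from the center and using \eqref{updown}, we get
\begin{equation}\label{xn}
x_{n+1}\le\max(y_{n+1},x_n)+\eps_n.
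\end{equation}
Next, apply Lemma \ref{nocancel} to $h=f^*$ and $H=f(\cdot/2)^2$ on the disc $2^{n+1}D'$. With $\eta'=2\eta r/3$, the second inequality of \eqref{updown} gives
\begin{equation}\label{yn}
x_n-y_n\le\eta'\quad\Longrightarrow\quad y_{n+1}\ge y_n-\eps_n.
\end{equation}

If $x_n-y_n>\eta'/2$ for all large $n$, then \eqref{xn} forces $x_{n+1}\le x_n+\eps_n$ for large $n$, and we are done. Otherwise, $x_n-y_n\le\eta'/2$ for arbitrarily large $n$. As long as $x_n-y_n\le\eta'$, the inequalities \eqref{xn} and \eqref{yn} give
$$x_{n+1}-y_{n+1}\le x_n-y_n+2\eps_n.$$
By induction, $x_n-y_n\le\eta'$ for all large $n$. Then $(x_n-y_n)$ converges, and so does $(y_n)$ by \eqref{yn}. Hence $(x_n)$ converges.

\medskip\noindent
\underline{Step 3: counting the zeros.} Let $\nu(r)$ be the Riesz mass of $U$ in $\{|z|<r\}$. This function is nondecreasing and left continuous, and $\nu(2r)=2\nu(r)$. At its points of continuity, $2^{-n}N(2^nr)\to\nu(r)$. It follows that every $\nu(r)/r$ is a limit value of $N(R)/R$, and that every limit value lies in $[\nu(r)/r,\nu(r+)/r]$ for some $r$. To compare two such intervals, with parameters $r$ and $s$, we may assume that $s\le r<2s$. Then $\nu(r+)/r\le\nu(2s)/s=2\nu(s)/s$, which proves \eqref{two}. \qed

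\subsection{Proof of $(ii)$ in Theorem \ref{thmosc}}
We construct waves with $k$-fold symmetry near the Gaussian. Such waves were obtained by bifurcation in \cite[Proposition 6.3]{GGT}. We give a direct construction, because we need precise bounds on the coefficients. Let $k\ge6$, $q=2^{-k}$, $s=k^{-k}$. We look for
$$f(z)=\sum_{j\ge0}b_jz^{kj},\qquad b_0=1,\quad b_1=s,\quad b_j\in\R.$$
By \eqref{diffform}, the equation is $2(\lambda+\mu kj)b_j=t_j$ for $j\ge0$, where
$$t_j=\sum_{\ell\ge0}\frac{(k(j+\ell))!}{(kj)!}\,b_\ell\,g_{j+\ell},\qquad g_j=q^j\sum_{i=0}^jb_ib_{j-i}.$$
The cases $j=0,1$ determine $2\lambda=t_0$ and $2k\mu=t_1/s-t_0$. It remains to solve
\begin{equation}\label{fixed}
b_j=\frac{t_j}{(1-j)t_0+jt_1/s},\qquad j\ge2.
\end{equation}

\medskip\noindent
\underline{Step 1: a fixed point.} Let $S$ be the function on $[0,\infty)$ which interpolates $x\log_2x$ linearly between the points $2^i$, $i\in\Z$, with $S(0)=0$. It is convex, with slope $i+2$ on $[2^i,2^{i+1}]$. Moreover $S(x)\ge x\log_2x$ and $S(2x)=2S(x)+2x$. By convexity,
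\begin{equation}\label{S}
S(j)\le j+S(i)+S(j-i),\qquad S(j+\ell)-S(j)\ge\ell\log_2(j+\ell).
\end{equation}
Set $w_j=\frac12(2s)^jq^{S(j)}$ for $j\geq0$, so that $w_1=s$. Assume that $|b_j|\le w_j$ for $j\ge2$. The first inequality in \eqref{S} gives, for $j\ge1$,
$$|g_j|\le\Big(2q^j+\frac{j-1}2\Big)w_j\le jw_j.$$
The second gives $w_{j+\ell}\le(2s)^\ell(j+\ell)^{-k\ell}w_j$ for $\ell\ge1$. Since $|b_\ell|\le(2s)^\ell$ and $4s^2k^k\le q$,
$$|t_j-g_j|\le w_j\sum_{\ell\ge1}(j+\ell)(4s^2k^k)^\ell\le2q(j+1)w_j,\qquad j\ge0.$$
In particular, $|t_0-1|\le q$ and $|t_1/s|\le6q$, so that $|\lambda|,|\mu|\le1$.

For $j\ge2$, the numerator in \eqref{fixed} has modulus at most $(j-1)(\frac12+8q)w_j$, and the denominator has modulus at least $(j-1)(1-13q)$. As $q\le1/64$, the right side of \eqref{fixed} maps the compact convex set $\prod_{j\ge2}[-w_j,w_j]$ into itself. It is continuous for the product topology, because the series $t_j$ converge uniformly. The Schauder--Tychonoff theorem provides a fixed point.

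\medskip\noindent
\underline{Step 2: upper bound.} Let $n\ge0$, $2\le x\le4^{1-1/k}$ and $y=4^{1/k}x$. The number $\log_2(2^ny)$ lies between the left and right slopes of $S$ at $2^n$. Hence $(2^ny)^j2^{-S(j)}$ is maximal for $j=2^n$, where it equals $y^{2^n}$. Therefore
\begin{equation}\label{up}
|f|_{2^nkx}\le1+\sum_{j\ge1}2^{-j}\big[(2^ny)^j2^{-S(j)}\big]^k\le1+(4x^k)^{2^n}.
\end{equation}
Taking $y=4$, we find $1\le|f|_r\le1+4^r$ for all $r\ge k$. So $f$ has finite type and defines a stationary wave $u_k\in\E$.

\medskip\noindent
\underline{Step 3: lower bound.} Here the constants are independent of $k$. By \eqref{had}, $|f|_{r+1}\le C|f|_r$ for $r\ge k$. Since $(k\ell)!\,w_\ell\le2^\ell$, we have $\eps_{f^*}(2)\le4q$. For large $k$, \eqref{local} then gives $|f^*(\pa_z)g|_{2r}\ge\frac12|g|_{2r}$, where $g=f(\cdot/2)^2$. Thus
$$|f|_r^2=|g|_{2r}\le4|\LL f|_{2r}\le Cr|f|_{2r},\qquad r\ge k.$$
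We iterate this from Cauchy's inequality $|f|_{kx}\ge s(kx)^k=x^k$, and obtain
\begin{equation}\label{down}
2^{-n}\log|f|_{2^nkx}\ge k\log x-\sum_{i\ge0}2^{-i-1}\log(C2^ik)=k\log x-\log(2Ck).
\end{equation}

\medskip\noindent
\underline{Step 4: the limit $k\to\infty$.} Let $U^{(k)}$ and $\nu_k$ be associated to $u_k$ by part $(i)$, and let $V_k(z)=k^{-1}U^{(k)}(kz)$. Then $V_k\le|z|\log4$. By \eqref{up} and \eqref{down},
$$\max_{|z|\le x}V_k\longrightarrow\log x,\qquad 2<x<4.$$
Since $V_k$ is invariant under the rotation of angle $2\pi/k$, every limit point of $(V_k)$ is a radial subharmonic function. It therefore equals $\log|z|$ for $2<|z|<4$, and its Riesz mass in $\{|z|<x\}$ is $1$ for $2<x<4$. Consequently
$$\frac{\nu_k(kx)}{kx}\longrightarrow\frac1x,\qquad 2<x<4.$$
The left side is a limit value of $N_k(R)/R$. Taking $x$ close to $2$ and to $4$, and using \eqref{two}, we get the result. \qed

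\section{Variational questions: decay and zeros of the minimizers}\label{secmin}

Let $u$ be a local minimizer of $G_\gamma$. Pairing \eqref{stat} with $u$ gives $\rho^2=P(u)+\frac{4\pi}\gamma\|u\|_{L^4}^4$. At least half of the mass lies in $\{|z|^2\le2(P(u)+1)\}$, so $(P(u)+1)\|u\|_{L^4}^4\ge\frac1{8\pi}$. It follows that $\rho^2+1\ge\sqrt{2/\gamma}$, and we may assume that $\rho$ is large.

We now replace $u$ by $u/\sqrt{|\mu|}$. It becomes a local minimizer of $\frac12\|u\|_{L^4}^4+P(u)$ at fixed mass, and
\begin{equation}\label{norm}
\rho^2u-\Lambda u=\Pi(|u|^2u).
\end{equation}
In this section, $c$ and $C$ are absolute constants, which may change from line to line.

\subsection{Upper bounds}
By \eqref{norm}, $\|u\|_{L^4}^4=\int(\rho^2+1-|z|^2)|u|^2dL\le C\rho^3\|u\|_{L^4}^2$. With \eqref{mean}, this bounds $\|u\|_{L^\infty}$ by $\rho^C$. For $1\le\ell\le\rho$, Lemma \ref{agmon} applies with $R_1=\rho+\ell$ and $\delta=\ell/(3\rho)$, and gives
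$$\int_{|z|>\rho+\ell}e^{c\ell(|z|-\rho-\ell)/\rho}|u|^2dL\le\rho^C.$$
Taking $\ell=\rho$, we obtain
\begin{equation}\label{poly}
\|u\|_{L^p}\le\rho^C,\qquad 1\le p\le\infty.
\end{equation}
Next, take $\ell=K\sqrt{\rho\log\rho}$. By \eqref{mean}, $|u|^2\le\rho^{C-cK^2}$ for $|z|\ge\rho+2\ell+1$. If $K$ is a large absolute constant, Proposition \ref{iter} applies with $\kappa=\rho^C$, $B=C\log\rho$ and $R_0=\rho+2\ell+1$. Hence
\begin{equation}\label{gauss}
|u(z)|\le e^{-\frac12(|z|-\rho_*)^2},\qquad|z|\ge\rho_*=\rho+C\sqrt{\rho\log\rho}.
\end{equation}
This proves $(i)$ and the upper bound in $(ii)$ of Theorem \ref{thmmin}. From \eqref{poly} and \eqref{gauss} we also get, for $r\ge0$ and $|a|\le\rho$,
\begin{equation}\label{fa}
|f|_r\le\rho^Ce^{\rho_*r},\qquad|f_a|_r\le\rho^Ce^{3\rho r}.
\end{equation}

\subsection{Lower bounds in the bulk}
Minimality is used only in the next lemma. Let $\mathcal B=\{b\in D(0,\rho):\ |u(b)|\ge1\}$.

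\begin{lem}\label{dense}
Every point of $D(0,\rho)$ is within distance $2\log\rho$ of $\mathcal B$.
\end{lem}

\begin{proof}
Let $|a|\le\rho-\log\rho$. Take $v\in\E$ with $|v|^2=\frac1\pi e^{-|z-a|^2}$, and choose its phase so that $\Re\int u\ov v\,dL=0$. Then $\|v\|_{L^2}=1$ and $P(v)=|a|^2$. The second variation in the direction $v$ is nonnegative, which gives
$$\rho^2-|a|^2\le\int\big(|u|^2|v|^2+2(\Re\, u\ov v)^2\big)dL\le\frac3\pi\int|u|^2e^{-|z-a|^2}dL.$$
The left side is at least $\rho$. If $|u|<1$ on $D(a,\log\rho)$, the right side is at most $3+\rho^Ce^{-(\log\rho)^2}$, which is impossible for large $\rho$.
\end{proof}

Take $b\in\mathcal B$ with $|b|\le2\log\rho$. For $R\ge\rho$, Jensen's formula for $f_b$ and \eqref{fa} give $N(R)\le\log|f_b|_{2eR}\le C\rho R$. This is the upper bound in $(iii)$.

For any $b\in\mathcal B$ and $r\ge\log\rho$, \eqref{poly} gives $\log|f_b|_{2er}\le Cr^2$. By \eqref{cartan},
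\begin{equation}\label{minmod}
\log|u|\ge-Cr^2\log(1/\eta)\quad\text{in }D(b,r),
\end{equation}
outside a family of discs whose radii have sum at most $\eta r$.

\subsection{Propagating decay towards the bulk}
The next proposition replaces \eqref{back}. The symbol $f^*$ now has many zeros, so we invert $f^*(\pa_z)$ only along a circle which avoids them.

\begin{prop}\label{hump}
For each $\theta\in(0,1)$ there is $K_\theta\geq 2$ such that the following holds for large $\rho$. Let $|a|\le\rho$, $\theta\rho\le\sigma\le\rho$, $r_1\ge K_\theta\rho$ and $0<m\le1$. Set $E(r)=e^{\sigma r-\sigma^2/2}$, and assume that
$$|u|\ge m\ \text{ on }\{|z-a|=\sigma\},\qquad |f_a|_r\le E(r)\ \text{ for }r_1\le r\le4r_1.$$
Then
$$|u(z)|\le\rho^Cm^{-7}e^{-\frac12(|z-a|-\sigma)^2}\qquad\text{for }\sigma\le|z-a|\le2\rho.$$
\end{prop}

\begin{proof}
It suffices to prove that $A\le\rho^Cm^{-7}$, where
$$A=\sup_{\sigma\le r\le4r_1}\frac{|f_a|_r}{r^2E(r)}.$$

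\medskip\noindent
\underline{Step 1: a convolution equation.} Let $t=\sigma^2$, $t_0=\lfloor t\rfloor$, $n_1=2\sigma r_1$, and let $p_s(n)=e^{-s}s^n/n!$ be the Poisson weights. Define three sequences by
$$f_a^*(\sigma\zeta)=e^{\frac t2}\sum_{n\ge0}h_n\zeta^n,\qquad f_a(z/2)^2=e^{-t}\sum_{n\ge0}y_n\frac{(\sigma z)^n}{n!},$$
$$2Tf_a(z)=e^{-\frac t2}\sum_{k\ge0}x_k\frac{(\sigma z)^k}{k!},$$
and set $h_n=0$ for $n<0$. Then \eqref{diffform} reads $x_k=\sum_nh_{n-k}y_n$ for $k\ge0$. By the orthogonality of monomials and \eqref{poly},
\begin{equation}\label{pars}
\sum_{n\geq0}\frac{|h_n|^2}{p_t(n)}=\frac1\pi\|u\|_{L^2}^2\le\rho^C,\qquad\sum_{n\geq0}|y_n|^2p_{2t}(n)=\frac2\pi\|u\|_{L^4}^4\le\rho^C.
\end{equation}
Cauchy's inequalities take the form
\begin{equation}\label{cauchy}
|x_k|\,p_{\sigma r}(k)\le\frac{2|Tf_a|_r}{E(r)},\qquad|y_n|\,p_{2\sigma r}(n)\le\frac{|f_a|_r^2}{E(r)^2}.
\end{equation}
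By \eqref{norm}, $Tf_a=\rho^2f_a-(z+a)(f_a'+\ov af_a)$, so that $|Tf_a|_r\le\rho^Cr|f_a|_{r+1/\rho}$ for $r\ge1$. We apply \eqref{cauchy} with $r=k/\sigma$ and $r=n/(2\sigma)$ respectively, and use $p_n(n)\ge1/(e\sqrt n)$. The definition of $A$, the hypothesis, and \eqref{fa} give in turn
\begin{equation}\label{xy}
\begin{aligned}
|x_k|&\le\rho^CAk^4&&\text{for }t_0<k\le n_1,\\
|y_n|&\le e\sqrt n&&\text{for }n_1\le n\le4n_1,\\
|y_n|&\le\rho^Ce^{3n/\theta}&&\text{for }n>4n_1.
\end{aligned}
\end{equation}

\medskip\noindent
\underline{Step 2: truncation.} For $k\in\Z$, let $\tilde x_k=\sum_{2t_0<n\le n_1}h_{n-k}y_n$. We claim that
\begin{equation}\label{trunc}
|\tilde x_k|\le\rho^C(1+A)\langle k\rangle^4.
\end{equation}
For $k>n_1$ we have $\tilde x_k=0$. Next, suppose that either $k\le t_0$ and $n>2t_0$, or $t_0<k\le n\le2t_0$. In both cases $n-t_0$ lies between $t_0$ and $n-k$. The sequence $p_t$ is unimodal with its maximum at $t_0$, and $p_{2t}=p_t*p_t$. Hence
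$$p_t(n-k)\le p_t(n-t_0)\le\frac{p_{2t}(n)}{p_t(t_0)}\le C\rho\,p_{2t}(n).$$
By \eqref{pars} and the Cauchy--Schwarz inequality, the sum of $|h_{n-k}y_n|$ over such $n$ is at most $\rho^C$. This proves \eqref{trunc} for $k\le t_0$.

For $t_0<k\le n_1$, the same bound controls the terms $n\le2t_0$ of $x_k-\tilde x_k$. By \eqref{xy} and \eqref{pars}, the terms $n_1<n\le4n_1$ contribute at most
$$e\sum_{\ell\geq0}|h_\ell|\sqrt{k+\ell}\le\rho^C\sqrt{k+t}.$$
For $n>4n_1$, the index $\ell=n-k$ satisfies $\ell\ge n/2\ge K_\theta t$. Since $p_t(\ell)\le(et/\ell)^\ell$,
$$|h_\ell\,y_n|\le\rho^C(e/K_\theta)^{\ell/2}e^{6\ell/\theta}\le\rho^C2^{-\ell}$$
if $K_\theta$ is large. With the first line of \eqref{xy}, this completes the proof of \eqref{trunc}.

\medskip\noindent
\underline{Step 3: inversion.} On the unit circle, we have
$$\sum_{k\in\Z}\tilde x_k\zeta^{-k}=h(\zeta)\sum_{2t_0<n\le n_1}y_n\zeta^{-n},\qquad h(\zeta)=\sum_{n\geq0}h_n\zeta^n,$$
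and $|h(\zeta)|=|u(a+\sigma\ov\zeta)|\ge m$. By \eqref{pars}, the derivatives of $h$ of order at most $6$ are bounded there by $\rho^C$. So the $j$-th Fourier coefficient of $1/h$ has modulus at most $\rho^Cm^{-7}\langle j\rangle^{-6}$. From \eqref{trunc} and the second line of \eqref{xy}, we deduce
\begin{equation}\label{yfinal}
|y_n|\le\rho^Cm^{-7}(1+A)\,n^4,\qquad 2t_0<n\le4n_1.
\end{equation}

\medskip\noindent
\underline{Step 4: conclusion.} Let $\sigma\le r\le r_1$ and $s=2\sigma r\in[2t,n_1]$. By the definition of $(y_n)$,
$$\frac{|f_a|_r^2}{E(r)^2}\le\sum_{n\ge0}|y_n|p_s(n).$$
For $n\le2t_0$ we have $p_s(n)\le p_{2t}(n)$, so these terms contribute at most $\rho^C$ by \eqref{pars}. For $n>4n_1$ we have $p_s(n)\le p_{n_1}(n)=4^{-n}e^{3n_1}p_{4n_1}(n)$, and $|y_n|p_{4n_1}(n)\le1$ by \eqref{cauchy} with $r=4r_1$. These terms contribute at most $2$. By \eqref{yfinal}, the remaining ones contribute at most $\rho^Cm^{-7}(1+A)r^4$. The range $r_1\le r\le4r_1$ is covered by the hypothesis. Therefore $A^2\le\rho^Cm^{-7}(1+A)$, and $A\le\rho^Cm^{-7}$.
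\end{proof}

\subsection{End of the proof of Theorem \ref{thmmin}}~

\medskip\noindent
\underline{The lower bound in $(ii)$.} We may assume that $\sigma_0=\max(\tau(u),\rho/2)$ is less than $\rho-1$. By Lemma \ref{dense}, $D(0,\rho)$ is covered by at most $C\rho^2$ discs $D(b,3\log\rho)$ with $b\in\mathcal B$. Apply \eqref{minmod} in each of them with $\eta=\rho^{-3}$. The radii of all the exceptional discs have sum $O(\rho^{-1}\log\rho)$. Hence there is $\sigma\in(\sigma_0,\sigma_0+1)$ such that $|u|\ge e^{-C(\log\rho)^3}$ on $\{|z|=\sigma\}$.

Since $\sigma>\tau(u)$, Proposition \ref{hump} applies with $a=0$, $\theta=\frac12$ and $r_1$ large enough. It shows that every $b\in\mathcal B$ satisfies $|b|\le\sigma+C(\log\rho)^{3/2}$. But $\mathcal B$ contains a point of modulus at least $\rho-2\log\rho$. Thus $\sigma_0\ge\rho-C(\log\rho)^{3/2}$, and in particular $\sigma_0=\tau(u)$.

\medskip\noindent
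\underline{The lower bound in $(iii)$.} If it fails, there is a sequence of local minimizers with $\rho\to\infty$, and radii $R\ge\rho$, such that $N(R)=o(\rho R)$. Set
$$V(z)=\frac{\log|f(Rz)|}{\rho R}=\frac{\log|u(Rz)|}{\rho R}+\frac R{2\rho}|z|^2.$$
By \eqref{fa} and Lemma \ref{dense}, a subsequence converges to a subharmonic function $U$ with $U\le|z|$ and $U(0)=0$. By assumption, $U$ is harmonic for $|z|<1$. If $R/\rho$ had a finite limit point $\beta$, then \eqref{poly} and Lemma \ref{dense} would give $U=\beta|z|^2/2$ for $|z|<1/\beta$, which is not harmonic. Hence $R/\rho\to\infty$.

Write $U(z)=\Re(\ov\alpha z)+O(|z|^2)$, where $|\alpha|\le1$. Choose $a\in\mathcal B$ with $|a-\rho\alpha|\le2\log\rho$. Then
$$\frac{\log|f_a(Rz)|}{\rho R}\longrightarrow U(z)-\Re(\ov\alpha z)\qquad\text{in }L^1_{loc}.$$
Fix $\theta\in(0,\frac18)$. The limit is $O(|z|^2)$ at the origin, so we can fix $\delta>0$ such that $r_1=\delta R$ eventually satisfies $\log|f_a|_{4r_1}\le\theta\rho r_1/2$. Also $r_1/\rho\to\infty$. By \eqref{minmod} with $r=2\theta\rho$ and $\eta=\frac18$, there is $\sigma\in[\theta\rho,2\theta\rho]$ such that $|u|\ge e^{-C\theta^2\rho^2}$ on $\{|z-a|=\sigma\}$.

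Thus the hypotheses of Proposition \ref{hump} eventually hold. By Lemma \ref{dense}, there is $b\in\mathcal B$ with $|b-a|\ge\rho/2$. The proposition at the point $b$ gives
$$\frac12\Big(\frac12-2\theta\Big)^2\rho^2\le C\theta^2\rho^2+C\log\rho.$$
Since $C$ does not depend on $\theta$, this is false for small $\theta$ and large $\rho$. \qed

\end{document}
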